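# Minimax stopping designs for selective prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In selective prediction, a forecaster reads an arbitrary sequence in $[0,1]^n$, stops at one of a prescribed set of times, and predicts the average of a window of unread entries. We determine the minimax risk, up to universal constants, for every set of permitted times. It is governed by one number $h$, a maximal local entropy of the gaps between those times. The minimax squared error is of order $1/h$, which closes the exponential gap left by Liu and Qiao. The minimax probability of an error larger than a small tolerance $\delta$ is of order $\min\{1,1/(\delta h)\}$, and the minimax absolute error is of order $\log(2h)/h$. If the window must be chosen without looking at the data, these two rates become $\min\{1,1/(\delta^2h)\}$ and $h^{-1/2}$. When all times are permitted, the shortest horizon that allows accuracy $\delta$ with confidence $1-\varepsilon$ is $\exp\{(1/4+o(1))/(\delta\varepsilon)\}$, as $\varepsilon\to0$ and then $\delta\to0$. The previous upper bound, due to Drucker, was $\exp\{O(1/(\delta^2\varepsilon))\}$. Our lower bounds apply the joint-missingness argument of Karwa and Airoldi to a packing that is itself drawn at random.

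## 1. Introduction

In selective prediction, a forecaster reads a bounded sequence one entry at a time, stops when it chooses, and predicts the average of a window of future entries (Drucker, 2013). We regard a forecaster as a pair: a *stopping design*, which selects the time and the window, and a *forecast rule*. As in finite-population sampling, the sequence is fixed and all randomness comes from the forecaster.

Existing work determines the minimax rate in a special case. If the forecaster may stop at any of $n$ times, the minimax squared error is of order $1/\log n$ (Drucker, 2013; Qiao and Valiant, 2019). Two questions remain.

The first concerns restricted stopping times. Liu and Qiao (2025) allow the forecaster to stop only in a given set of $m$ times. In terms of a parameter $U$ of that set, they prove an upper bound $O(1/\log U)$ and a lower bound $\Omega(\max\{U^{-2},1/\log m\})$. These bounds can differ exponentially.

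The second concerns Drucker's original criterion: the forecast should be within $\delta$ of the truth with probability at least $1-\varepsilon$. His design achieves this at horizon $\exp\{O(1/(\delta^2\varepsilon))\}$. The squared-error lower bound shows only that horizon $\exp\{\Omega(1/(\delta^2+\varepsilon))\}$ is necessary.

This paper answers both questions. We treat three losses and two classes of designs. A *non-adaptive* design chooses its window without looking at the sequence, and an *adaptive* design may use everything it has read.

**Overview of the results.** We view a forecaster as a constrained sampling design whose feasible samples are the prefixes ending at permitted times. For network experiments, Karwa and Airoldi (2026) bound the risk of constrained sampling designs by placing independent signs on a *packing*, a collection of disjoint sets of outcomes. A set that the sample misses entirely keeps its sign hidden, and the risk is at least

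$$\sum_B(\text{contribution of }B\text{ to the target})^2\,\Pr\{B\text{ is missed}\}.$$

An adaptive forecaster who knows the packing can wait for a window to which missed sets contribute little. We therefore draw the packing at random, so that its future sets are independent of the past. The rate at which new sets can be started, without breaking up the larger sets around them, is $1/h$, where $h$ is the entropy parameter of Definition 3.1. We then construct designs that match the resulting bounds.

(i) *Every set of permitted times* (Theorems 5.1 and 6.1). The minimax risks have the following orders, for $0<\delta\le1/400$.

| Loss | Non-adaptive designs | Adaptive designs |
|---|---|---|
| squared error | $1/h$ | $1/h$ |
| absolute error | $h^{-1/2}$ | $\log(2h)/h$ |
| error exceeds $\delta$ | $\min\{1,1/(\delta^2h)\}$ | $\min\{1,1/(\delta h)\}$ |

(ii) *Two sequences* (Proposition 6.4). The gain from adaptivity disappears if two sequences must be predicted on a common window.

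(iii) *All times permitted* (Theorem 7.1 and Corollary 7.2). The shortest horizon is $\exp\{\Theta(1/(\delta\varepsilon))\}$, and the leading constant in the exponent is $1/4$.

Section 2 reviews earlier work. Sections 3 and 4 give the framework and the main lower bound, Sections 5–7 give the rates, and Section 8 lists what remains open. Proofs are in the appendices.

## 2. Related work

Drucker (2013) predicts the second half of a random dyadic interval by its first half, and bounds the error through a variance decomposition. Our non-adaptive upper bound is this argument on a different tree. Qiao and Valiant (2019) prove the matching lower bound for squared error, including for adaptive designs, using a martingale on a binary tree. Similar multiscale arguments appear in online learning (Feige, Koren and Tennenholtz, 2017) and in choosing a model or an arm for a future window (Qiao and Valiant, 2021; Brukhim, Cesa-Bianchi and Ciliberto, 2026). Chen, Valiant and Valiant (2020) and Brown-Cohen (2021) optimize the forecast rule for a fixed design. To our knowledge, the earlier designs for predicting a window mean are all non-adaptive.

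Several of our tools are borrowed. Priors built from independent signs go back to Assouad (1983). Our random packing is a version of the percolation representation of broadcasting on a tree (Evans et al., 2000), and is close in spirit to the prior of Qiao and Valiant. The entropy of the gaps of a set is classical in function theory (Carleson, 1952). Drucker stops at a random threshold in a different problem, that of predicting a single bit. We also use the multiplicative update of Cesa-Bianchi, Mansour and Stoltz (2007) and the cumulative-sum recursion of Page (1954).

**Comparison with Liu and Qiao.** Liu and Qiao (2025) introduced the model studied here, for squared error. Our splitting tree and Lemma 3.2(ii) are variants of their ternary tree and their lemma on large nodes. Their prior spreads a fixed total variance along every root-to-leaf path, which gives $1/\log m$. Ours depends only on the *average* depth below each node, so a few very long paths do not weaken it. Their design uses about $\log U$ scales, whereas ours uses about $h$. Proposition 3.3 gives instances on which their bounds have orders $U^{-2}$ and $1/\log U$, while the minimax risk has order $1/U$.

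## 3. Sequences, stopping designs, and the three minimax problems

### 3.1. Permitted times and forecasters

Let $x\in[0,1]^n$ be fixed and unknown, and let $\mathcal T=\{t_1<\dots<t_m\}\subseteq\{0,\dots,n-1\}$ be the known set of permitted times. We take $t_1=0$, since upper bounds may ignore earlier entries and lower bounds may set them to zero. Put $t_{m+1}=n$.

A forecaster stops at some $t\in\mathcal T$, having read $x_1,\dots,x_t$. It names a window $W=(t,t+w]$, with $1\le w\le n-t$, and a real forecast $\hat\mu$ of

$$\mu=\frac1w\sum_{s\in W}x_s .$$

It may randomize, and it must make exactly one forecast. It is non-adaptive if $(t,w)$ is drawn before any entry is read.

The risks $R_{\rm sq}$, $R_{\rm abs}$ and $R_\delta$ are the infima over forecasters of the suprema over $x$ of

$$\mathbb E(\hat\mu-\mu)^2,\qquad \mathbb E|\hat\mu-\mu|,\qquad \Pr\{|\hat\mu-\mu|>\delta\}.$$

A superscript "na" restricts the infimum to non-adaptive forecasters. Constants in $\asymp$, $\lesssim$ and $\gtrsim$ are universal, and $\log$ is the natural logarithm.

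### 3.2. Local entropy and the splitting tree

The intervals $(t_i,t_{i+1}]$ are *segments*. A union of consecutive segments is a *span*. We write $|J|$ for the length of $J$.

**Definition 3.1 (Local entropy).** For a span $J$, with the sum taken over its segments, let

$$\operatorname{Ent}(J)=\sum_{\sigma\subseteq J}\frac{|\sigma|}{|J|}\log_2\frac{|J|}{|\sigma|},\qquad h=1+\max_J\operatorname{Ent}(J).$$

When all times are permitted, $h=1+\log_2n$.

The *splitting tree* of a span is defined recursively. A segment is a leaf. Any other span $v$ is split in one of two ways.

- If a permitted time lies in the closed middle third of $v$, split $v$ at the earliest such time into children $v^-$ and $v^+$. We call $v$ *balanced*.
- Otherwise one segment covers the middle third. The children are this *central* segment and the nonempty spans on either side of it. We call $v$ *unbalanced*.

Children of a balanced node, and central segments, have at least one third of the parent's length. Every non-leaf child has at most two thirds of it.

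Choose a position uniformly in a node $v$ and follow the path from $v$ to its leaf. Let $D(v)$ be the expected number of non-leaf nodes on this path, and $u(v)$ the expected number of balanced ones.

**Lemma 3.2 (Depth and large nodes).**

(i) Every node satisfies $\operatorname{Ent}(v)-5\le u(v)\le D(v)\le2h$.

(ii) Every span $J$ inside the root contains a node of length at least $|J|/6$.

Liu and Qiao's parameter is $U=\max_J\bigl(|J|/\max_{\sigma\subseteq J}|\sigma|\bigr)$.**Proposition 3.3.** We have $\log_2U\le h-1\le\min\{5U,\log_2m\}$. Both $h\asymp\log U$ and $h\asymp U$ occur for arbitrarily large $U$, the latter even with $\log_2m\gtrsim U^2$.

Thus the order of $U$ does not determine the minimax rate. The proofs are in Appendix A.

## 4. Minimax lower bounds from jointly missing entries

We use the splitting tree of $(0,n]$.

**Definition 4.1 (Random packing prior).** Independently mark each leaf with probability $1/2$ and each other node with probability $1/(4h)$. For a marked node $v$, let $B_v$ be the set of positions for which $v$ is the smallest marked node containing them. For an unmarked node, let $B_v=\varnothing$. Give each node an independent fair bit. Set $x_s$ equal to the bit of $v$ for $s\in B_v$, and to zero outside these sets.

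Given the marks, the nonempty sets $B_v$ form a packing, and the bits form a hypercube prior on it. If $v$ lies after time $t$, then all entries of $B_v$ are missing from the sample $(0,t]$.

**Lemma 4.2 (Missed-set bound).** Suppose that, for every permitted window $W=(t,t+w]$, with probability at least $\pi$ some node $v\subseteq(t,n]$ has $|B_v\cap W|>2\delta w$. Then every forecaster errs by more than $\delta$ with probability at least $\pi/2$ under the prior.

**Theorem 4.3 (Tail lower bound for every design).** Under the random packing prior, every forecaster satisfies

$$\Pr\{|\hat\mu-\mu|>\delta\}\ge\frac14\min\Bigl\{1,\frac1{12800\,\delta h}\Bigr\}\qquad\text{for all }0<\delta\le\frac1{400}.$$

The proofs are in Appendix B. Since $D(v)\le2h$, a marked node keeps a constant fraction of its positions, on average. A window either has a large overlap with one segment, or contains order $1/\delta$ disjoint nodes, each large enough to move its mean by more than $2\delta$. Each of these is marked with probability at least $1/(4h)$. One prior on binary sequences thus gives the lower bounds for all three losses.

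## 5. Minimax forecasting under non-adaptive designs

**Theorem 5.1.** For every $\mathcal T$ and every $0<\delta\le1/400$,

$$R^{\rm na}_{\rm sq}\asymp\frac1h,\qquad R^{\rm na}_{\rm abs}\asymp\frac1{\sqrt h},\qquad R^{\rm na}_\delta\asymp\min\Bigl\{1,\frac1{\delta^2h}\Bigr\}.$$

Let $J^*$ be a span of maximal entropy, and write $u=u(J^*)$. The upper bounds are attained by choosing a balanced node $v$ in the tree of $J^*$ with probability proportional to $|v|$, and predicting the mean of $v^+$ by the mean of $v^-$.

For the last two lower bounds, a marked node shifts a phase by a small signed amount. The entries are a sine of that phase. The proof is in Appendix C.

## 6. Minimax forecasting under adaptive designs

**Theorem 6.1.** For every $\mathcal T$ and every $0<\delta\le1/400$,

$$R_{\rm sq}\asymp\frac1h,\qquad R_{\rm abs}\asymp\frac{\log(2h)}h,\qquad R_\delta\asymp\min\Bigl\{1,\frac1{\delta h}\Bigr\}.$$

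The gain comes from stopping where the local average is nearly as large as it can be at the current scale. There, subwindows cannot lie far above the average, so few can lie far below it. The difficulty is to find such a place in one pass, with only one chance to stop.

### 6.1. From weights to a stopping design

A *candidate* consists of a permitted time, a window, and a forecast based on the entries read by that time. Consider a fixed finite list of candidates in order of time. Let $\ell_k\ge0$ be an upper bound, depending on $x$, for the loss of candidate $k$. A nonnegative weight is *predictable* if it is determined by the entries read by its candidate's time.

**Lemma 6.2 (Random threshold).** Let $\varepsilon,B\ge0$ and $Q>0$. Suppose predictable weights $q_k$ satisfy, for every $x$,

$$\sum_{k\le j}q_k(\ell_k-\varepsilon)\le B\quad\text{for all }j,\qquad\sum_kq_k\ge Q.$$

Then some forecaster has expected loss at most $\varepsilon+B/Q$ for every $x$.

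The next lemma produces such weights. Fix $0<\kappa\le1/2$. An *account* has a positive initial capital and a finite sequence of *rounds*. Each round is a set of candidates with predictable *stakes* $\omega_k$ summing to at most $\kappa$. We require that $\ell_k\le1$, and that the values $\ell_k$ of each round are known when the account's next round begins.

**Lemma 6.3 (One successful account suffices).** Take finitely many accounts with total initial capital at most one, and let $0<\varepsilon\le1$. Suppose that, for every $x$, some account with initial capital $c$ satisfies

$$\sum_k\omega_k\{(1-\kappa)\varepsilon-(1+\kappa)\ell_k\}\ge\log\frac{1+1/\kappa}{c}.\tag{1}$$

Then some forecaster has expected loss at most $(1+\kappa)\varepsilon$ for every $x$.

### 6.2. Two designs

Work in the tree of $J^*$, and assume $h\ge12$, so that $u\ge h-6\ge h/2$. Let $a_v$ be the mean of $x$ on $v$, and define

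$$\eta=2/u,\qquad z_v=a_v+\eta\,u(v).$$

The correction $\eta u(v)$ is known in advance. It gives

$$z_{J^*}\ge2,\qquad z_v\le1\ \text{ at leaves},\qquad\sum_{c\text{ child of }v}\frac{|c|}{|v|}z_c=z_v-\eta\,\mathbf 1\{v\text{ balanced}\}.\tag{2}$$

Each balanced node $v$ gives a candidate: stop at its split time, choose the window $v^+$, and forecast $z_{v^-}-\eta u(v^+)$, projected onto $[0,1]$. Its error is at most $\min\{1,\Delta_v\}$, where

$$\Delta_v=|z_{v^-}-z_{v^+}|.$$

For $R_\delta$, we apply Lemma 6.2 with weights $|v^-|\exp(2z_{v^-}/\delta)$. For $R_{\rm abs}$, each node opens an account on its descendants $O(\log h)$ levels below it. The proofs are in Appendix D.

### 6.3. When adaptivity does not help

**Proposition 6.4 (Two sequences).** Suppose that $x_s\in[0,1]^2$ and that errors are measured in Euclidean norm. Then both adaptive and non-adaptive forecasters have the minimax rates of Theorem 5.1.

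In the plane, the phase prior moves along a circle and is equally hard to predict at every phase. The proof is in Appendix C.

## 7. Prediction when every time is permitted

Write $R_\delta(n)$ for the risk when $\mathcal T=\{0,\dots,n-1\}$.

**Theorem 7.1 (The leading constant).** For every $0<\delta<1/2$,

$$\limsup_{n\to\infty}\ \delta\,R_\delta(n)\log n\le\frac14.$$

Moreover,

$$\lim_{\delta\to0}\ \liminf_{n\to\infty}\ \delta\,R_\delta(n)\log n=\frac14.$$

The proof is in Appendix E. The lower bound uses a random packing whose sets have finely spaced lengths. For the upper bound, the largest and smallest local averages approach each other by at most one over $\log n$ units of logarithmic scale. One of them therefore moves at rate at most about $1/(2\log n)$ on some range of scales. A forecast placed $\delta$ inside that extreme fails only after a deviation of $2\delta$. These two factors give $1/(4\delta\log n)$.

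**Corollary 7.2 (Shortest horizon).** Let $n^*(\delta,\varepsilon)$ be the least $n$ with $R_\delta(n)\le\varepsilon$. For $\delta\le1/400$ and $\varepsilon\le1/8$,

$$1+\log n^*(\delta,\varepsilon)\asymp\frac1{\delta\varepsilon}.$$

For non-adaptive designs the corresponding order is $1/(\delta^2\varepsilon)$. The lower and upper limits of $\delta\varepsilon\log n^*(\delta,\varepsilon)$ as $\varepsilon\to0$ both tend to $1/4$ as $\delta\to0$.

Thus the order of Drucker's exponent is optimal among non-adaptive designs, and adaptivity improves it by a factor of order $1/\delta$.

## 8. Discussion

For all three losses, the permitted times affect the minimax rate only through $h$. Adaptivity does not change the rate for squared error, but it changes the other two rates.

We have not determined leading constants for squared or absolute error. We also do not know whether the constant $1/4$ in Theorem 7.1 is exact for a fixed small $\delta$. Finally, one prior is least favorable, up to constants, for all small tolerances at once, whereas our design depends on $\delta$. Whether a single forecaster attains the tail $1/(\delta h)$ for every $\delta$ remains open.

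## Appendix A. Supporting results for Section 3

**Proof of Lemma 3.2.** (i) The chain rule gives

$$\operatorname{Ent}(v)=\sum_{y\subseteq v\text{ non-leaf}}\frac{|y|}{|v|}\times(\text{entropy of the split at }y).\tag{3}$$

A balanced split has entropy at most $1$, and an unbalanced split at most $\log_23$. Distinct unbalanced nodes have distinct central segments, so their lengths sum to at most $3|v|$. Hence $\operatorname{Ent}(v)\le u(v)+3\log_23\le u(v)+5$.

If a leaf $\sigma$ lies $d\ge1$ levels below $v$, its parent has length at most $(2/3)^{d-1}|v|$. Thus $d\le1+2\log_2(|v|/|\sigma|)$. Averaging gives $u(v)\le D(v)\le1+2\operatorname{Ent}(v)\le2h$.

(ii) Regard spans as real intervals. Let $v$ be the largest node inside $J$ that contains the midpoint of $J$. If $v$ is the root, then $v=J$. Otherwise its parent $P$ contains the midpoint and a point outside $J$, so $|P|\ge|J|/2$.

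If $P$ is balanced, or if $v$ is its central segment, then $|v|\ge|J|/6$. In the remaining case $v$ is adjacent to the central segment of $P$. If that segment lies in $J$, it is the required node. If not, it is disjoint from $J$, so $v$ reaches an endpoint of $J$ and $|v|\ge|J|/2$. ∎

**Proof of Proposition 3.3.** An entropy lies between minus the logarithm of the largest mass and the logarithm of the number of masses. This gives $\log_2U\le h-1\le\log_2m$.

In the tree of a span $J$, assign each non-leaf node to one of its longest segments. The nodes assigned to $\sigma$ are nested and have length at most $U|\sigma|$. Successive lengths have ratio at most $2/3$, so they sum to at most $3U|\sigma|$. Hence $D(J)\le3U$, and (3) gives $\operatorname{Ent}(J)\le5U$.

Equal segment lengths give $h=1+\log_2U$. For the other extreme, fix an integer $a\ge2$. Let $I_0$ be one segment of length $a$. Form $I_{j+1}$ from two copies of $I_j$ separated by a segment of length $\lceil|I_j|/a\rceil$.

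A span with at least two segments contains the middle segment of the smallest copy containing it. Therefore $U\le2a+1$ for every $I_j$. Each middle segment occupies at most a fraction $1/a$ of its copy, so

$$\operatorname{Ent}(I_{j+1})\ge(1-1/a)\{1+\operatorname{Ent}(I_j)\}.$$

For $j\ge a$ this gives $\operatorname{Ent}(I_j)\ge a/4$. Taking $j=a^2$ yields $h\asymp U\asymp a$ and $\log_2m\ge a^2$. ∎

## Appendix B. Supporting results for Section 4

In each of our priors, independent variables are attached to intervals, and an entry depends only on intervals containing it. Let $\mathcal F_t$ be generated by the forecaster's randomness and the variables of the intervals that meet $(0,t]$. The event that the forecaster chooses $(t,w)$, and its forecast on that event, are $\mathcal F_t$-measurable. These events partition the probability space. It therefore suffices to bound the conditional failure probability, given $\mathcal F_t$, for a fixed window and an arbitrary $\mathcal F_t$-measurable forecast.

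**Proof of Lemma 4.2.** The set $B_v$ depends only on the marks of $v$ and its descendants. The event in the hypothesis is thus independent of $\mathcal F_t$. On that event, take the first qualifying node $v$ in a fixed order. Condition on $\mathcal F_t$, all marks, and all bits except that of $v$.

The remaining bit is fair. Its two values give the same forecast, and window means that differ by $|B_v\cap W|/w>2\delta$. At least one of them gives an error larger than $\delta$. ∎

**Proof of Theorem 4.3.** We first show that every node satisfies

$$\Pr\{|B_v|\ge|v|/8\}\ge\frac1{32h}.\tag{4}$$

For a leaf the probability is $1/2$. Let $v$ be a marked non-leaf node. A position whose leaf is $d$ levels below $v$ belongs to $B_v$ with probability

$$\frac12\Bigl(1-\frac1{4h}\Bigr)^{d-1}\ge\frac12\Bigl(1-\frac d{4h}\Bigr).$$

Since $D(v)\le2h$, the fraction $|B_v|/|v|\in[0,1]$ has conditional mean at least $1/4$. It is therefore at least $1/8$ with conditional probability at least $1/8$. This proves (4).

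Fix a window and put $\theta=100\delta\le1/4$. If some segment meets $W$ in at least $\theta w$ positions, it lies after $t$ and is marked with probability $1/2$. Lemma 4.2 then gives the bound $1/4$.

Otherwise, group the segments contained in $W$ from left to right into spans with lengths in $[\theta w,2\theta w)$. An unfinished group and a final partial segment together leave fewer than $2\theta w$ positions unused. There are thus at least $1/(2\theta)-1\ge1/(4\theta)$ spans.

By Lemma 3.2(ii), each span contains a node of length at least $\theta w/6$. These nodes are disjoint, so their events in (4) are independent. Each event gives $|B_v|\ge\theta w/48>2\delta w$. At least one occurs with probability at least

$$1-\exp\Bigl(-\frac1{128\theta h}\Bigr)\ge\frac12\min\Bigl\{1,\frac1{12800\,\delta h}\Bigr\}.$$

Lemma 4.2 completes the proof. ∎

Taking $\delta=1/400$ gives the first bound below, and integrating over $\delta$ gives the second:

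$$R_{\rm sq}\gtrsim\frac1h,\qquad R_{\rm abs}\ge\frac{1+\log(32h)}{51200\,h},\qquad R_\delta\gtrsim\min\Bigl\{1,\frac1{\delta h}\Bigr\}.\tag{5}$$

## Appendix C. Supporting results for Section 5

**Proof of Theorem 5.1.** *Upper bounds.* For $h<12$, any forecast in $[0,1]$ suffices. Otherwise $u\ge h/2$. The lengths of the balanced nodes sum to $u|J^*|$, so the design chooses $v$ with probability $|v|/(u|J^*|)$.

With $a_v$ the mean of $x$ on $v$, the variance decomposition along the tree gives

$$\sum_v\ \sum_{c\text{ child of }v}|c|(a_c-a_v)^2=\sum_{\sigma\subseteq J^*}|\sigma|(a_\sigma-a_{J^*})^2\le\frac{|J^*|}4.$$

A balanced node contributes at least $\frac29|v|(a_{v^-}-a_{v^+})^2$ to the left side. The mean squared error is therefore at most $9/(8u)$. Jensen's and Markov's inequalities give the other two upper bounds.

*Lower bounds.* The squared-error bound follows from (5). For the others, take

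$$\frac1{2\sqrt h}\le\gamma\le\frac12,\qquad p=\frac1{4\gamma^2h}\le1.$$

On the tree of $(0,n]$, let the $\xi_v$ be independent, equal to each of $\pm\gamma$ with probability $p/2$, and zero otherwise. Let $\Theta$ be independent and uniform on $[0,2\pi)$, and set

$$\phi_s=\Theta+\sum_{v\ni s}\xi_v,\qquad x_s=\frac{1+\sin\phi_s}2.$$

A non-adaptive window is independent of these variables, so we may fix it.

There is a node $v\subseteq(t,n]$ with $|v\cap W|\ge w/12$ that is either a leaf or contained in $W$. Indeed, either one segment covers half of $W$, or the segments contained in $W$ form a span of length at least $w/2$ and Lemma 3.2(ii) applies. Put

$$\psi=\Theta+\sum_{y\supsetneq v}\xi_y,\qquad Z=\frac1{|v\cap W|}\sum_{s\in v\cap W}\exp\Bigl(\mathrm i\sum_{y:\,s\in y\subsetneq v}\xi_y\Bigr).$$

Since $\cos a\ge1-a^2/2$, we have $\mathbb E\operatorname{Re}Z\ge1-p\gamma^2D(v)/2\ge3/4$. Markov's inequality gives $|Z|\ge1/2$ with probability at least $1/2$.

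Changing $\xi_v$ from $-\gamma$ to $\gamma$ leaves the observed entries unchanged. It changes $\mu$ by

$$\frac{|v\cap W|}w\,\sin\gamma\ \operatorname{Re}(e^{\mathrm i\psi}Z).\tag{6}$$

Given all the $\xi_y$, the phase $\psi$ is uniform modulo $2\pi$. Hence $|\operatorname{Re}(e^{\mathrm i\psi}Z)|\ge|Z|/2$ with conditional probability at least $2/3$.

Thus, with probability at least $p/3$, we have $\xi_v\ne0$ and (6) has magnitude at least $(\sin\gamma)/48>\gamma/52$. This event does not involve the sign of $\xi_v$. Conditioning on everything except that sign gives

$$\Pr\{|\hat\mu-\mu|>\gamma/104\}\ge p/6.\tag{7}$$

Choose $\gamma=1/(2\sqrt h)$ for $R^{\rm na}_{\rm abs}$, and $\gamma=\max\{104\delta,1/(2\sqrt h)\}$ for $R^{\rm na}_\delta$. ∎

**Proof of Proposition 6.4.** The variance bound applies to each coordinate under the same design, which gives the upper bounds. The squared-error lower bound follows from (5) by using one coordinate.

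For the other lower bounds, identify $\mathbb R^2$ with $\mathbb C$ and take $x_s=(1+\mathrm i+e^{\mathrm i\phi_s})/2$. Include $\Theta$ in every $\mathcal F_t$. Changing $\xi_v$ from $-\gamma$ to $\gamma$ now moves $\mu$ by the distance $(|v\cap W|/w)\,|Z|\sin\gamma$, whatever the value of $\psi$.

The event $\{\xi_v\ne0,\ |Z|\ge1/2\}$ is independent of $\mathcal F_t$ and has probability at least $p/2$. Hence (7) holds conditionally on $\mathcal F_t$, and therefore for every adaptive forecaster. ∎

## Appendix D. Supporting results for Section 6

### D.1. The two stopping lemmas

**Proof of Lemma 6.2.** Draw a threshold uniformly from $(0,Q)$, and use the first candidate at which the cumulative weight reaches it. This is a valid forecaster because the weights are predictable and sum to at least $Q$.

Candidate $k$ is used with probability $q'_k/Q$, where $q'$ is $q$ truncated at total weight $Q$. The vector $q'$ is a convex combination of two consecutive prefixes of $q$, the first possibly empty. Hence $\sum_kq'_k(\ell_k-\varepsilon)\le B$. Divide by $Q$. ∎

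**Proof of Lemma 6.3.** After each round, multiply the account's capital by $1+X$, where $X=\sum\omega_k(\varepsilon-\ell_k)$ over that round. Since $|X|\le\kappa\le1/2$,

$$\log(1+X)\ge X-X^2\ge X-\kappa|X|\ge\sum\omega_k\{(1-\kappa)\varepsilon-(1+\kappa)\ell_k\}.$$

By (1), some account finishes with capital at least $1+1/\kappa$.

Let $q_k$ be $\omega_k$ times the account's capital at the start of the round, and merge all candidates in order of time. These weights are predictable. Capital stays positive even if only part of a round is counted. In any prefix, each account therefore contributes at most its initial capital to $\sum q_k(\ell_k-\varepsilon)$, so we may take $B=1$.

The successful account gains at least $1/\kappa$, and its gain is at most $\varepsilon\sum_kq_k$. Lemma 6.2 applies with $Q=1/(\kappa\varepsilon)$. ∎

### D.2. Proof of Theorem 6.1

The lower bounds are (5), and the squared-error upper bound follows from Theorem 5.1. The other upper bounds are trivial for $h<12$, so assume $h\ge12$.

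*Errors larger than $\delta$.* Set $\lambda=2/\delta$ and $\beta=\lambda\eta=4/(\delta u)$. We prove that $R_\delta\le512\beta$, and may assume $\beta\le1/16$. Define $\Phi(v)=|v|e^{\lambda z_v}$. For balanced $v$, define

$$q_v=\Phi(v^-),\qquad\Psi_v=\Phi(v^-)+\Phi(v^+),\qquad\ell_v=\mathbf 1\{\Delta_v>\delta\}.$$

We use an inequality of Kittaneh and Manasrah (2010). For $A,A'>0$ and $\alpha\in[0,1]$,

$$\alpha A+(1-\alpha)A'-A^\alpha A'^{\,1-\alpha}\ge\min\{\alpha,1-\alpha\}\bigl(\sqrt A-\sqrt{A'}\bigr)^2.$$

For $\alpha\le1/2$, it is the arithmetic–geometric mean inequality for $\sqrt{AA'}$ and $A'$ with weights $2\alpha$ and $1-2\alpha$. The other case is symmetric.

Apply it with $\alpha=|v^-|/|v|\in[1/3,2/3]$, $A=e^{\lambda z_{v^-}}$ and $A'=e^{\lambda z_{v^+}}$. If $\ell_v=1$, the right side is at least $\frac13(1-e^{-1})^2\max\{A,A'\}\ge\frac18\max\{A,A'\}$. By (2),

$$\Phi(v)\le e^\beta(1-\ell_v/8)\Psi_v\le(1+2\beta-\ell_v/8)\Psi_v.$$

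If $\ell_v=0$, then $\Psi_v\le(1+2e^2)q_v\le16q_v$. If $\ell_v=1$, then $2\beta-1/8\le0$ and $\Psi_v\ge q_v$. In both cases,

$$\Phi(v)-\Psi_v\le(32\beta-\ell_v/8)\,q_v.$$

At an unbalanced node, (2) and Jensen's inequality show that $\Phi(v)$ is at most the sum of $\Phi$ over the children. At a leaf, $\Phi(v)\le e^\lambda|v|$. Summing over the subtree of any node $y$ gives

$$\Phi(y)+\sum_{v\subseteq y\text{ balanced}}q_v(\ell_v/8-32\beta)\le e^\lambda|y|.\tag{8}$$

Distinct balanced nodes have distinct split times. Consider the prefix of candidates with split time at most $t$, and let $y_1,\dots,y_r$ be the maximal nodes contained in $(0,t]$. A node $v$ in this prefix either lies inside some $y_j$, or has $v^-=y_j$ for some $j$. In the second case its term $q_v(\ell_v/8-32\beta)$ is at most $\Phi(y_j)$, and each $y_j$ arises in this way at most once. Summing (8) over the disjoint nodes $y_j$ gives

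$$\sum_{v\text{ in the prefix}}q_v(\ell_v-256\beta)\le8e^\lambda|J^*|=:B.$$

At the root, $\Phi(J^*)\ge e^{2\lambda}|J^*|\ge2e^\lambda|J^*|$. Hence (8) also gives

$$\sum_vq_v\ge\frac{e^\lambda|J^*|}{32\beta}=:Q.$$

Lemma 6.2 yields $R_\delta\le512\beta\le4096/(\delta h)$.

*Absolute error.* Set

$$s=\lceil5\log u\rceil,\qquad\rho=2(s+1)\eta,\qquad\varepsilon=20\rho,\qquad\kappa=1/2.$$

We prove that $R_{\rm abs}\le30\rho$, and may assume $\varepsilon\le1$.

Let $\operatorname{dep}(v)$ be the depth of $v$ in the tree of $J^*$. Each node $v$ opens an account with capital $4^{-\operatorname{dep}(v)-1}$. There are at most $3^d$ nodes at depth $d$, so the capitals sum to at most one.

The account's rounds are the balanced nodes $y$ exactly $s$ levels below $v$, with one candidate per round. Put

$$\ell_y=\min\{1,\Delta_y\},\qquad\omega_y=\frac12\Bigl(\frac32\Bigr)^s\frac{|y|}{|v|}\le\frac12.$$

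These nodes are disjoint, so each $\ell_y$ is known before the next round.

Let $v$ maximize $z_v-\eta\operatorname{dep}(v)$. Comparison with the root gives $z_v\ge2+\eta\operatorname{dep}(v)$. Also $z_v\le1+2h\eta\le9$. Hence $\operatorname{dep}(v)\le3.5u$, and since $u\ge6$, the right side of (1) is at most

$$\log12+3.5u\log4\le6u.$$

For nodes $y$ at most $s+1$ levels below $v$, put $d(y)=z_v+(s+1)\eta-z_y$. Maximality gives $d(y)\ge0$, and (2) gives $d(y)\ge1$ at leaves.

Choose a position uniformly in $v$. Let $Y_j$ be the node containing it $j$ levels below $v$, or its leaf if that is reached sooner. By (2), $\mathbb E\,d(Y_{s+1})\le\rho$. In particular, $Y_{s+1}$ is a leaf with probability at most $\rho$.

If $Y_s$ is not balanced, then $Y_{s+1}$ is a leaf with conditional probability at least $1/3$. If $Y_s=y$ is balanced, then

$$\Delta_y\le d(y^-)+d(y^+)\le3\,\mathbb E[d(Y_{s+1})\mid Y_s=y].$$

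Summing over the rounds of this account, we obtain

$$\sum_y\frac{|y|}{|v|}\ge1-3\rho\ge\frac12,\qquad\sum_y\frac{|y|}{|v|}\,\ell_y\le3\rho.$$

Since $(3/2)^s\ge u^2$, the left side of (1) is at least

$$\frac14\Bigl(\frac32\Bigr)^s\Bigl(\frac\varepsilon2-9\rho\Bigr)=\Bigl(\frac32\Bigr)^s\frac{s+1}u\ge6u.$$

Lemma 6.3 gives $R_{\rm abs}\le30\rho\lesssim\log(2h)/h$. ∎

## Appendix E. Supporting results for Section 7

Throughout this appendix, $K=\log n$.

### E.1. The upper bound in Theorem 7.1

Given $d_1,\dots,d_G\ge0$ and $0<\theta<2\delta$, set $V_0=0$ and $V_i=(V_{i-1}+d_i-\theta)_+$. Call $i$ *calm* if $V_i=0$.

**Lemma E.1.** Let $S=\sum_id_i$. At most $S/\theta$ indices are not calm, and

$$\sum_{i\text{ calm}}\ \sum_{w=1}^{G-i}\frac1w\,\mathbf 1\{d_{i+1}+\dots+d_{i+w}>2\delta w\}\le\frac S{2\delta-\theta}.$$

*Proof.* The calm indices $i_k$ cut $(0,G]$ into cycles. Let $S_k$ be the sum of $d$ over the cycle starting after $i_k$. If an index $i$ in that cycle is not calm, then $S_k>\theta(i-i_k)$. This proves the first claim.

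Between calm indices $i<i'$, the sum of $d$ is at most $\theta(i'-i)$. For a pair $(i,w)$ counted in the display, let $i_k$ be the last calm index strictly before $i+w$. Then $2\delta w<\theta w+S_k$. For given $k$ and $w$ there are at most $w$ choices of $i$. Cycle $k$ therefore contributes at most $S_k/(2\delta-\theta)$. ∎

Fix $\delta$ and $\kappa\in(0,1/2]$, and let $n\to\infty$. Put $\theta=2\kappa\delta$ and

$$w_1=\lfloor e^{\sqrt K}\rfloor,\qquad G=\lceil K\rceil w_1,\qquad N=\lceil K\rceil^3,\qquad b=NG,\qquad r=\lfloor K/\log b\rfloor.$$

Let $H=\sum_{w\le w_1}1/w$. Then $H\sim\log b$ and $r\sim K/H$.

For $0\le j\le r$, divide $(0,b^r]$ into consecutive blocks of length $b^j$. Let $M_j$ and $m_j$ be the largest and smallest block means. The $2r$ nonnegative numbers $M_j-M_{j+1}$ and $m_{j+1}-m_j$ sum to at most one. After replacing $x$ by $1-x$ if necessary, some $j<r$ has $M_j-M_{j+1}\le1/(2r)$.

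Open an account for each choice of a block of length $b^{j+1}$ with $j<r$, a level $M\in\{0,1/n,\dots,1\}$, and an orientation, $x$ or $1-x$. There are at most $4n^2$ accounts, and we give them equal capital. We describe the orientation $x$; the other is obtained by reflection.

The account's block consists of $b$ sub-blocks of length $b^j$, with means $a_i$. Put $d_i=(M-a_i)_+$. Divide the sub-blocks into $N$ rounds of $G$ each, and restart the indices and the recursion $V_i$ in each round.

For $0\le i\le G-w_1$ and $1\le w\le w_1$, a candidate stops after sub-block $i$ and forecasts $M-\delta$ for the next $w$ sub-blocks. Its stake is $\kappa/(GHw)$ if $i$ is calm, and zero otherwise. Its loss $\ell$ indicates an error larger than $\delta$. The stakes are predictable and sum to at most $\kappa$ in each round.

Take the block attaining $M_{j+1}$, with $M$ equal to $M_j$ rounded up to the grid. Then $M\ge a_i$ for all $i$, and the average $\bar d$ of the $d_i$ satisfies

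$$\bar d\le\frac1{2r}+\frac1n=(1+o(1))\frac H{2K}.$$

A candidate of this account fails only if $d_{i+1}+\dots+d_{i+w}>2\delta w$. Lemma E.1 therefore gives

$$\sum\omega\ge\kappa N\Bigl(1-\frac{w_1}G-\frac{\bar d}\theta\Bigr)=(1-o(1))\kappa N$$

and

$$\sum\omega\ell\le\frac{\kappa N\bar d}{H(2\delta-\theta)}\le\frac{(1+o(1))\kappa N}{4\delta(1-\kappa)K}.$$

Choose $\varepsilon=(1+\kappa)^2/\{4\delta(1-\kappa)^2K\}$. For large $n$, the left side of (1) is at least a positive constant times $N/K\ge K^2$, and the right side is $O(K)$. Lemma 6.3 gives $R_\delta(n)\le(1+\kappa)\varepsilon$. Letting $\kappa\to0$ proves the upper bound. ∎

### E.2. The lower bound in Theorem 7.1

Fix $\kappa=2^{-k}\le1/4$. Take $\delta$ sufficiently small in terms of $\kappa$, and then let $n\to\infty$. Constants in $O(\cdot)$ depend only on $\kappa$ and $\delta$.

*The prior.* Let

$$\mathcal L=\{i2^e:\ 2^k\le i<2^{k+1},\ e\ge0\},$$

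where $i$ and $e$ are integers. Write $L^+$ for the successor of $L$ in $\mathcal L$, so that $L^+\le(1+\kappa)L$. The *cells* are the singletons and the intervals $(jL,(j+1)L]$ with $j\ge0$, $L\in\mathcal L$ and $L\le n$.

Put $A=(1-2\kappa)/K$, and define

$$r_{2^k}=1-\kappa,\qquad r_{L^+}=r_L-A(1-L/L^+),\qquad p_L=\frac{A(1-L/L^+)}{r_L}.$$

Since $1-L/L^+\le\log(L^+/L)$, we have $r_L\ge\kappa$ for all $L\le2n$.

Independently mark singletons with probability $\kappa$ and cells of length $L$ with probability $p_L$. Give each cell an independent fair bit. Each position takes the bit of the shortest marked cell containing it, or zero if there is none. Because $r_{L^+}=r_L(1-p_L)$, the number $r_L$ is the probability that a given position lies in no marked cell shorter than $L$.

As in Appendix B, fix a window $W=(t,t+w]$ and an $\mathcal F_t$-measurable forecast. Let $w_0$ be a sufficiently large constant depending on $\kappa$ and $\delta$.

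If $w<w_0$, singleton marks force each of $\mu=0$ and $\mu=1$ with conditional probability at least $(\kappa/2)^{w_0}$. The forecast fails on one of these events, which suffices for large $n$. Assume from now on that $w\ge w_0$.

*Concentration.* Call a cell *long* if its length is at least $\sqrt\delta\,w$. All probabilities below are conditional on $\mathcal F_t$ and on the marks and bits of the long cells.

Resampling a remaining cell $c$ changes $\mu$ by at most $|c\cap W|/w$, and only if one of the two copies is marked. The Efron–Stein inequality bounds the variance by half the sum of the expected squared changes. Hence

$$\operatorname{Var}\mu\le\frac1w+\sum_{L<w}\frac{p_LL}w\le\frac1w+\frac{2A}\kappa.$$

The same bound holds after the mark and bit of any further cell are fixed. For large $w_0$ and $n$, Chebyshev's inequality shows in either case that

$$\mu\text{ is within }\kappa\delta/2\text{ of its conditional mean with probability at least }1-\kappa.\tag{9}$$

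If $|\hat\mu-\mathbb E\mu|>\delta+\kappa\delta/2$, the forecast fails with probability at least $1-\kappa$. We may therefore assume that $|\hat\mu-\mathbb E\mu|\le\delta+\kappa\delta/2$.

*Cells that cause a failure.* All endpoints of long cells are multiples of one power of two $g>\kappa\sqrt\delta\,w/2$. Between consecutive multiples of $g$, the value that the long cells alone would assign is constant. Call it the *background*.

Let $r_*$ be $r_L$ for the least $L\in\mathcal L$ with $L\ge w$. Let $L_1$ be the least element of $\mathcal L$ with $r_*L_1\ge2(1+\kappa)\delta w$, and put $L_2=L_1/\kappa\in\mathcal L$. Then

$$r_*L_1\le2(1+\kappa)^2\delta w,\qquad L_2\le4\delta w/\kappa^2<\sqrt\delta\,w.$$

For $L_1\le L<w$ we have $r_*\le r_L\le r_*\{1+O(1/K)\}$. The sum of $p_L$ over this range is $O(1/K)$.

Call a cell *eligible* if its length lies in $[L_1,L_2)$, it is contained in $(t+\sqrt\delta\,w,t+w]$, and it lies between consecutive multiples of $g$. For small $\delta$, the number of eligible cells of each such length $L$ is at least

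$$(1-\sqrt\delta)\frac wL-2\Bigl(\frac wg+2\Bigr)\ge(1-\kappa)\frac wL.$$

For an eligible cell $c$ of length $L$, let $E_c$ be the event that $c$ is marked with the bit opposite to its background. These events are independent, and $\Pr(E_c)=p_L/2$.

Any cell that meets both $c$ and $(0,t]$ is long. Hence a position of $c$ lies in no shorter marked cell with probability $r_L$. Given that it does not, it takes the opposite of the background under $E_c$. Without conditioning on $E_c$, it takes the background with probability $1-O(1/K)$. The event $E_c$ has no other effect on the entries. Therefore

$$|\mathbb E[\mu\mid E_c]-\mathbb E\mu|\ge\frac{Lr_L}w\{1-O(1/K)\}\ge2(1+\kappa)\delta-O(1/K).$$

By (9), given $E_c$, the error is at least $(1+\kappa)\delta-O(1/K)>\delta$ with probability at least $1-\kappa$.

*Summing over cells.* Let $\Pi=\sum_c\Pr(E_c)$. Since $p_L/L=A(1/L-1/L^+)/r_L$, the sum over lengths telescopes up to a factor $1+O(1/K)$. We obtain $\Pi=O(1/K)$ and

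$$\Pi\ge\{1-O(1/K)\}\frac{(1-\kappa)^2wA}{2r_*L_1}\ge\{1-O(1/K)\}\frac{(1-\kappa)^2(1-2\kappa)}{(1+\kappa)^2\,4\delta K}.$$

By Bonferroni's inequality, the failure probability is at least $(1-\kappa)\Pi-\Pi^2$. These bounds are uniform over the window and the conditioning. Hence, for all sufficiently small $\delta$,

$$\liminf_{n\to\infty}\ \delta\,R_\delta(n)\log n\ge\frac{(1-\kappa)^3(1-2\kappa)}{4(1+\kappa)^2}.$$

Let $\delta\to0$ and then $\kappa\to0$. ∎

### E.3. Proof of Corollary 7.2

Here $h=1+\log_2n$. The upper bounds on the two horizons follow from Theorems 6.1 and 5.1. The lower bounds follow from Theorem 4.3 and from (7) with $\gamma=\max\{104\delta,1/(2\sqrt h)\}$. The assumption $\varepsilon\le1/8$ excludes the cases in which those bounds equal $1/4$ and $1/6$.

For fixed $\delta\le1/400$, we have $n^*\to\infty$ as $\varepsilon\to0$, and

$$R_\delta(n^*)\le\varepsilon<R_\delta(n^*-1).$$

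Multiplying by $\delta\log n^*$ and applying Theorem 7.1 gives the last claim. ∎
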